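\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{question}{Question}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\Sep}{\mathcal S}
\newcommand{\bx}{\mathbf x}

\begin{document}

\title[Van der Corput's lemma for mixed derivatives]
{On van der Corput's lemma\\ for mixed derivatives of high order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oscillatory integrals over a cube are studied under the sole hypothesis that one
derivative $\partial^\beta$ of the phase is bounded below. The exponent of uniform
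decay, for which the known lower bound was exponentially small in the order of the
derivative, is shown to be only polynomially small in each dimension. The optimal
exponent is proved to be $1/|\beta|$ for $\beta=(j,k)$ with $j\ge 4k^2+k$, and for
$\beta=(j,1,1)$ with $j\ge18$. The optimal uniform rate of $L^p$ decay of the associated
operators on the line is determined for all $j\ge2$ and $k\ge1$, in an explicit range of $p$.
\end{abstract}
\maketitle

\section{Introduction}

Consider oscillatory integrals
\begin{equation}\label{integral}
\mathcal I(\lambda,u)=\int_{[0,1]^d}e^{i\lambda u(x)}\,dx .
\end{equation}
Here $\lambda$ is a large parameter, and the phase $u$ belongs to the class $\U_\beta$ of
all real-valued $C^\infty$ functions satisfying
\begin{equation}\label{hypothesis}
\partial^\beta u\ge1\quad\text{on }[0,1]^d .
\end{equation}
No upper bound is imposed on $u$ or on any of its derivatives. All entries of the
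multi-index $\beta$ are assumed positive, since a variable which does not appear in
\eqref{hypothesis} can be frozen.

\begin{definition}
An exponent $\delta\ge0$ is admissible for $\beta$ if there exists $C<\infty$ such that
\begin{equation}\label{decay}
|\mathcal I(\lambda,u)|\le C\lambda^{-\delta}
\quad\text{for all $u\in\U_\beta$ and all $\lambda\ge1$.}
\end{equation}
The supremum of the admissible exponents is denoted by $\delta(\beta)$.
\end{definition}

When $d=1$, van der Corput's lemma says that $\delta(j)=1/j$ for $j\ge2$. Carbery, Christ,
and Wright \cite{ccw} proved that in every dimension, $\delta(\beta)>0$ as soon as some
entry of $\beta$ is at least $2$. A simple example, recalled in \S\ref{subsect:sublevel},
shows that $\delta(\beta)\le1/|\beta|$. Their work left the following problem open; see
also the survey \cite{cw}.

\begin{question}
For which $\beta$ is $\delta(\beta)=1/|\beta|$? In a fixed dimension, how rapidly does
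$\delta(\beta)$ tend to zero as the entries of $\beta$ grow?
\end{question}

We show that $1/\delta(\beta)$ grows only polynomially. In the plane we prove that
$\delta(j,k)=1/(j+k)$ whenever $j\ge4k^2+k$, so that for each $k$ the problem is solved for
all but finitely many $j$. We do not determine $\delta(j,k)$ when $j$ and $k$ are large and
comparable, and we do not decide whether the supremum defining $\delta(\beta)$ is attained.

The difficulty lies in the size of $\U_\beta$. In the plane, for instance, the class
$\U_{(j,k)}$ is unchanged by the addition of
\[
\sum_{a<j}x^a g_a(y)+\sum_{b<k}y^b h_b(x),
\]
where the smooth functions $g_a,h_b$ are arbitrary. Thus \eqref{hypothesis} says nothing
about the restriction of $u$ to any one horizontal or vertical line. For the same reason
\eqref{decay} is equivalent to the multilinear inequality
\begin{equation}\label{multilinear}
\Big|\int_{[0,1]^d}e^{i\lambda u}\prod_{l=1}^d f_l\circ\pi_l\Big|
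\le C\lambda^{-\delta}\prod_{l=1}^d\|f_l\|_{L^\infty},
\end{equation}
where $\pi_l$ deletes the $l$-th coordinate. Indeed, factors $f_l=e^{i\psi_l}$ with
$\psi_l$ smooth and real can be absorbed into $u$. Every unimodular measurable function is
an almost everywhere limit of such factors, and every measurable function bounded by $1$ is
the average of two unimodular ones.

The argument of \cite{ccw} singles out an entry $j\ge2$ of $\beta$, and removes the other
$|\beta|-j$ derivatives one at a time by differencing the phase. Each application of
Cauchy-Schwarz halves the exponent, and the outcome is an exponent of the size
\begin{equation}\label{old}
\frac1{j\,2^{|\beta|-j}} .
\end{equation}
We have found no improvement of \eqref{old} in the literature. Much more is known under
supplementary hypotheses. The exponent $1/|\beta|$ holds if certain higher derivatives of
$u$ have constant sign \cite{ccw}, \cite{green}. Uniform estimates for polynomials of
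bounded degree are in \cite{ccw} and in Phong, Stein, and Sturm \cite{pss}. For a fixed real
analytic phase in two variables, sharp $L^2$ and $L^p$ bounds for the associated operators
are due to Phong and Stein \cite{phongstein} and to Xiao \cite{xiao}, with constants which
depend on the phase.

The companion problem for sublevel sets has seen more progress. There a derivative of order
$k$ can be replaced by a divided difference on $k+1$ points, and for $2\le k\le j$ this gives
the exponent $1/(k(j+1))$ \cite{ccw}. Recently Chen, Silier, and Zhang \cite{csz} obtained the
optimal sublevel set exponent for $\beta=(2,2)$, $(3,2)$, and $(3,3)$. These arguments do
not apply to \eqref{integral}. The coefficients of a divided difference are arbitrary real
numbers, whereas products of the exponentials $e^{\pm i\lambda u}$ produce only integer
combinations of values of $u$.

Our substitute is a difference with coefficients $\pm1$ on $2k$ points, instead of the $2^k$
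points of an iterated difference. The points are the roots of two polynomials of degree $k$
which differ by a constant. The idea of replacing Weyl differencing by tuples with equal
power sums is Vinogradov's \cite{vinogradov}. What makes it usable here is that this
particular difference is a multiple of an \emph{average} of the $k$-th derivative, so that
it preserves the one-sided hypothesis \eqref{hypothesis}. We combine it with the
broad-narrow decomposition of Bourgain and Guth \cite{bourgainguth}, which was applied to
degenerate oscillatory integral operators by Xu \cite{xu}.

\section{Results}\label{section:results}

\subsection{Further definitions}
From now on we write
\[
\beta=(j,k_1,\dots,k_{d-1}),\qquad j\ge2,\quad k_l\ge1,
\]
and points of the cube are written $(x,y)\in[0,1]\times[0,1]^{d-1}$. Set
\[
M(\beta)=\prod_{l=1}^{d-1}2k_l ,
\]
with $M(\beta)=1$ when $d=1$. Constants $C$ may depend on $\beta$ and on auxiliary
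parameters such as $\eps,\sigma,p,m,K$. They never depend on the phase, on $\lambda$, or on
the functions to which an operator is applied.

\begin{definition}
Closed subintervals $I_1,\dots,I_m$ of an interval $I$, listed from left to right, are
$K$-separated in $I$ if the distance between any two of them is at least $|I|/K$.
\end{definition}

\subsection{Decay in arbitrary dimension}

\begin{theorem}\label{thm:general}
Let $d\ge2$ and $M=M(\beta)$, and let $m$ be the smallest positive integer satisfying
$m(m-1)\ge j-1$. Then
\begin{equation}\label{generalbound}
|\beta|\le\frac1{\delta(\beta)}\le\max(j+M,\ mM).
\end{equation}
\end{theorem}

Here $m<\sqrt j+\frac32$. Consequently
\[
\delta(\beta)\ge c_d\,|\beta|^{-(d-1/2)},
\]
where $c_d>0$ depends only on the dimension. If the other entries are held fixed, then
$1/\delta(\beta)=j+O(1)$ as $j\to\infty$. Since $m\le j$ and $M\le2^{|\beta|-j}$, the theorem
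is never weaker than \eqref{old}. For $\beta=(20,20)$ it gives $1/\delta(\beta)\le200$,
whereas the reciprocal of \eqref{old} exceeds $2\cdot10^7$. The same exponents are valid in
\eqref{multilinear}.

\subsection{Operators, and optimal exponents}
For $u\in\U_{(j,k)}$ define
\[
T_\lambda f(y)=\int_0^1e^{i\lambda u(x,y)}f(x)\,dx,\qquad y\in[0,1].
\]
Let
\begin{equation}\label{pj}
p_j=2\min_{m\ge2}\ \max\Big(m,\ 1+\frac{j-1}m\Big),
\end{equation}
the minimum being taken over integers. The choice $m=\lceil\sqrt j\,\rceil$ shows that
$p_j<2\sqrt j+2$.

\begin{theorem}\label{thm:operator}
Let $j\ge2$ and $k\ge1$, and suppose that $\max(p_j,1+j/k)\le p<\infty$. Then for every
$\eps>0$ there exists $C<\infty$ such that
\begin{equation}\label{operatorbound}
\|T_\lambda f\|_{L^p}\le C\lambda^{-\frac1{kp}+\eps}\|f\|_{L^p}
\end{equation}
for all $u\in\U_{(j,k)}$, all $\lambda\ge1$, and all $f\in L^p([0,1])$.
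\end{theorem}

The exponent $1/(kp)$ cannot be increased. Take $u=x^jy^k/(j!\,k!)$ and $f\equiv1$; then
$|T_\lambda f|\ge\frac12$ on $[0,\lambda^{-1/k}]$. The restriction $p\ge1+j/k$ is also
necessary. With the same phase, let $f$ be the characteristic function of
$[0,\lambda^{-1/j}]$. Then $|T_\lambda f|\ge\frac12\lambda^{-1/j}$ everywhere, and
\eqref{operatorbound} forces $(p-1)/j\ge1/k$.

\begin{corollary}\label{cor:plane}
For all $j\ge2$ and $k\ge1$,
\[
j+k\le\frac1{\delta(j,k)}\le\max(j+k,\ kp_j).
\]
In particular
\[
\delta(j,k)=\frac1{j+k}
\]
whenever $j\ge4k^2+k$, and also whenever $k=1$ and $j\ge3$.
\end{corollary}

In these cases $p_j\le1+j/k$, so \eqref{operatorbound} holds for every finite $p$ for which
it can hold. Our method also yields the optimal exponent for a family in three dimensions.

\begin{theorem}\label{thm:three}
If $j\ge18$ then $\delta(j,1,1)=1/(j+2)$.
\end{theorem}

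\subsection{Consequences for sublevel sets}\label{subsect:sublevel}
It is well known \cite{ccw} that if $\delta\in(0,1)$ is admissible for $\beta$, then
\begin{equation}\label{sublevel}
\big|\{w\in[0,1]^d:|u(w)|\le\alpha\}\big|\le C\alpha^{\delta}
\quad\text{for all $u\in\U_\beta$ and $\alpha>0$.}
\end{equation}
To see this, note that \eqref{decay} extends to all real $\lambda\ne0$, with $|\lambda|$ on
the right, by conjugation and the trivial bound. If $0\le h\in C_0^\infty(\R)$ equals $1$ on
$[-1,1]$, then the left side of \eqref{sublevel} is at most
\[
\int h(u/\alpha)=\frac1{2\pi}\int_\R\widehat h(\tau)\,\mathcal I(\tau/\alpha,u)\,d\tau
\le C\alpha^\delta\int_\R|\widehat h(\tau)|\,|\tau|^{-\delta}\,d\tau .
\]
Thus each of our decay estimates has a counterpart for sublevel sets. In particular
\eqref{sublevel} holds for every $\delta<1/|\beta|$ in all the cases where we prove that
$\delta(\beta)=1/|\beta|$.

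The function $u(w)=(w_1+\dots+w_d-1)^{|\beta|}/|\beta|!$ belongs to $\U_\beta$, and for
small $\alpha$ its sublevel set has measure at least $c\alpha^{1/|\beta|}$. Hence
$\delta(\beta)\le1/|\beta|$. Only the lower bounds for $\delta(\beta)$ remain to be proved.

\medskip
The difference on $2k$ points is constructed in \S\ref{section:algebra}. The estimates in
one variable that we need are collected in \S\ref{section:oneD}. In
\S\ref{section:elimination} they are used to eliminate a variable in which $k$ derivatives
are taken, at the cost of a factor $2k$ in the exponent. Theorem~\ref{thm:general} is proved
in \S\ref{section:general}, and Theorem~\ref{thm:operator} and its corollary in
\S\ref{section:operators}. The last section contains the proof of Theorem~\ref{thm:three}.

\section{Algebraic aspects of differencing}\label{section:algebra}

By Newton's identities, two $k$-tuples have the same power sums of degrees $1,\dots,k-1$ if
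and only if they are the roots of two monic polynomials which differ by a constant. This is
the classical description of the ideal solutions of the Prouhet-Tarry-Escott problem; see
\cite{borweiningalls}. We need the following positivity property of such pairs, which is in
the spirit of the Chebyshev-Markov theory of moments.

\begin{lemma}\label{lemma:roots}
Let $P$ be a real monic polynomial of degree $k\ge1$, and let $s\ne\tilde s$. Suppose that
$P-s$ has $k$ distinct roots $y_1<\dots<y_k$ in $[0,1]$, and that $P-\tilde s$ has $k$ distinct
roots $\tilde y_1<\dots<\tilde y_k$ in $[0,1]$. Then there is a probability measure $\nu$ on
$[0,1]$ such that for every $\psi\in C^k([0,1])$,
\begin{equation}\label{rootidentity}
\sum_{l=1}^k\psi(y_l)-\sum_{l=1}^k\psi(\tilde y_l)
=\frac{s-\tilde s}{(k-1)!}\int\psi^{(k)}\,d\nu .
\end{equation}
\end{lemma}

\begin{proof}
By Rolle's theorem $P'$ has $k-1$ distinct real zeros, and these strictly interlace each of
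the two sets of roots. They cut $\R$ into $k$ open intervals on which $P'$ does not vanish,
and the $l$-th interval contains both $y_l$ and $\tilde y_l$. Therefore for each $\tau$
between $\tilde s$ and $s$, the polynomial $P-\tau$ has exactly one root $y_l(\tau)$ in the
$l$-th interval. This root lies between $\tilde y_l$ and $y_l$, hence in $[0,1]$, and depends
smoothly on $\tau$. Since $P(Y)-\tau=\prod_l(Y-y_l(\tau))$,
\[
\frac{dy_l}{d\tau}=\frac1{P'(y_l(\tau))}=\frac1{\prod_{n\ne l}(y_l(\tau)-y_n(\tau))}.
\]
Consequently
\[
\frac d{d\tau}\sum_l\psi(y_l(\tau))
=\sum_l\frac{\psi'(y_l(\tau))}{\prod_{n\ne l}(y_l(\tau)-y_n(\tau))}.
\]
The right side is the divided difference of $\psi'$ at the $k$ points $y_l(\tau)$. By the
Hermite-Genocchi formula \cite{deboor} it equals $\frac1{(k-1)!}\int\psi^{(k)}\,d\nu_\tau$.
Here $\nu_\tau$ is the image, under $\theta\mapsto\sum_l\theta_ly_l(\tau)$, of the uniform
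probability measure on the simplex $\{\theta\in[0,1]^k:\sum_l\theta_l=1\}$. Integrate from
$\tilde s$ to $s$, and let $\nu$ be the average of the measures $\nu_\tau$.
\end{proof}

It is essential that $\nu$ is positive and does not depend on $\psi$.

\begin{example}
For $k=1$, \eqref{rootidentity} is the fundamental theorem of calculus. For $k=2$ the roots
satisfy $y_1+y_2=\tilde y_1+\tilde y_2$, and the left side is an ordinary second difference.
The saving over iterated differences begins at $k=3$, with six points instead of eight.
\end{example}

\section{Estimates in one variable}\label{section:oneD}

Van der Corput's bound $\lambda^{-1/j}$ corresponds to a phase all of whose $j-1$ critical
points coalesce. This cannot happen on several separated intervals at once, and the next two
lemmas quantify the resulting gain. The first uses a weighted form of the choice of nodes
maximizing a Vandermonde product, which is employed in \cite[Lemma 3.1]{csz}.

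\begin{lemma}\label{lemma:nodes}
Let $n\ge1$, and let $F\in C^n([0,1])$ be real-valued with $|F^{(n)}|\ge\lambda>0$. There
exist $z_1,\dots,z_n\in[0,1]$ such that
\[
|F(x)|\ge\frac\lambda{(n+1)!}\prod_{a=1}^n|x-z_a|\quad\text{for all }x\in[0,1].
\]
\end{lemma}

\begin{proof}
Fix $\eta>0$, put $\omega=|F|+\eta$, and choose $(z_1,\dots,z_n)\in[0,1]^n$ to maximize
\begin{equation}\label{fekete}
\prod_{a<b}|z_a-z_b|\ \Big/\ \prod_a\omega(z_a).
\end{equation}
These points are distinct. Let $z_0=x$ be any other point of $[0,1]$. The divided difference
of $F$ at $z_0,\dots,z_n$ is a value of $F^{(n)}/n!$, so
\[
\frac\lambda{n!}\le\sum_{a=0}^n\frac{\omega(z_a)}{\prod_{b\ne a}|z_a-z_b|}.
\]
Up to a positive factor independent of $a$, the $a$-th term is the value of \eqref{fekete} at
the $n$-tuple obtained by omitting $z_a$. The term $a=0$ is therefore the largest, and
\[
|F(x)|+\eta\ge\frac\lambda{(n+1)!}\prod_{a=1}^n|x-z_a|.
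\]
This also holds when $x$ is one of the nodes. Let $\eta\to0$ along a sequence for which the
nodes converge.
\end{proof}

\begin{lemma}\label{lemma:product}
Let $j\ge2$, $m\ge1$, $K\ge1$, and $0<\sigma\le m^2/(m+j-1)$. There exists $C<\infty$ such
that if $\Phi\in C^j([0,1])$ is real-valued, $|\Phi^{(j)}|\ge\lambda>0$, and $I_1,\dots,I_m$
are $K$-separated in $[0,1]$, then
\[
\prod_{l=1}^m\Big|\int_{I_l}e^{i\Phi(x)}\,dx\Big|\le C\lambda^{-\sigma}.
\]
\end{lemma}

\begin{proof}
We may assume $\lambda\ge1$. Apply Lemma~\ref{lemma:nodes} to $\Phi'$ to obtain nodes
$z_1,\dots,z_{j-1}$. Let $n_l$ be the number of nodes, counted with multiplicity, at distance
less than $1/(2K)$ from $I_l$. No node is counted twice, so $\sum_ln_l\le j-1$.

Fix $l$ and put $r=\lambda^{-1/(n_l+1)}$. Remove from $I_l$ all points within distance $r$ of
these $n_l$ nodes. The removed set has measure $O(r)$, and on the remainder
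\[
|\Phi'|\ge c\lambda r^{n_l}=c/r,
\]
with $c>0$ depending only on $j$ and $K$. By Rolle's theorem $\Phi''$ has at most $j-2$ zeros,
so the remainder is a union of $O(j)$ intervals on which $\Phi'$ is monotone. The first
derivative test \cite[Chapter VIII]{stein} now gives $|\int_{I_l}e^{i\Phi}|\le Cr$. Finally,
by Cauchy-Schwarz,
\[
\sum_{l=1}^m\frac1{n_l+1}\ge\frac{m^2}{\sum_l(n_l+1)}\ge\frac{m^2}{m+j-1}\ge\sigma .
\qedhere
\]
\end{proof}

To pass from products over separated intervals to a single integral, we use a
one-dimensional form of the decomposition in \cite{bourgainguth}. Given an integer $K\ge2$,
let $\D_n$ be the subdivision of $[0,1]$ into $K^n$ closed intervals of equal length. For
$I\in\D_n$, let $\Sep_m(I)$ be the set of $m$-tuples of intervals in $\D_{n+1}$ which are
$K$-separated in $I$. It has at most $K^m$ elements. For $h\in L^1([0,1])$ define
\[
B_{m,n}(h)=\max_{I\in\D_n}\ \max_{(I_1,\dots,I_m)\in\Sep_m(I)}\
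\prod_{l=1}^m\Big|\int_{I_l}h\Big|^{1/m}.
\]

\begin{lemma}\label{lemma:broad}
Let $m\ge1$ and $\eps>0$. There exist $K$ and $C$ with the following property. Let
$\lambda\ge1$, and let $N\ge0$ be the smallest integer with $K^N\ge\lambda$. Then for every
$h\in L^1([0,1])$,
\begin{equation}\label{broadnarrow}
\Big|\int_0^1h\Big|\le C\lambda^\eps
\Big(\max_{I\in\D_N}\int_I|h|+\sum_{n=0}^{N-1}B_{m,n}(h)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Choose $K\ge2m$ with $K^\eps\ge2m$. Let $A_n=\max_{I\in\D_n}|\int_Ih|$. We claim that
\begin{equation}\label{onestep}
A_n\le2mA_{n+1}+K^2B_{m,n}(h).
\end{equation}
Fix $I\in\D_n$. Let $b$ be the maximum of $|\int_Jh|$ over the $K$ intervals $J\in\D_{n+1}$
contained in $I$, and call such an interval large if $|\int_Jh|\ge b/K$. If at most $2m-2$
intervals are large, then $|\int_Ih|\le(2m-2)b+b\le2mA_{n+1}$. Otherwise the first, third,
\dots, $(2m-1)$-th large intervals form an element of $\Sep_m(I)$. In that case
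$b\le KB_{m,n}(h)$, while $|\int_Ih|\le Kb$. This proves \eqref{onestep}.

Iteration gives $A_0\le(2m)^N\big(A_N+K^2\sum_{n<N}B_{m,n}(h)\big)$, and
$(2m)^N\le K^{\eps N}\le(K\lambda)^\eps$.
\end{proof}

The sum in \eqref{broadnarrow} has at most $1+\log_2\lambda$ terms. Since $\eps$ is
arbitrary, this factor will be absorbed into $\lambda^\eps$ without further comment.

\section{Elimination of one variable}\label{section:elimination}

In this section $X$ and $Z$ are compact boxes in Euclidean spaces, each of Lebesgue measure
at most $1$. We also allow $Z$ to be a single point, of mass $1$.

\begin{proposition}\label{prop:elimination}
Let $k\ge1$, $0<\sigma<1$, and $1/q=1-\sigma/2$. Let $\lambda>0$ and $A\ge1$, and let
$\varphi$ be a smooth real-valued function on $X\times[0,1]\times Z$. Suppose that for every
probability measure $\nu$ on $[0,1]$ and every real $t\ne0$,
\begin{equation}\label{averaged}
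\int_Z\Big|\int_X\exp\Big(it\int\partial_y^k\varphi(\bx,y,z)\,d\nu(y)\Big)\,d\bx\Big|\,dz
\le A(\lambda|t|)^{-\sigma}.
\end{equation}
Then for every $\eps>0$, and all measurable $g,G$ satisfying $|g(y,z)|\le G(y)$,
\begin{equation}\label{eliminated}
\Big\|\int_0^1e^{i\varphi(\bx,y,z)}g(y,z)\,dy\Big\|_{L^{2k}(X\times Z)}
\le C\lambda^{-\sigma/(2k)}(1+\lambda)^\eps\|G\|_{L^q},
\end{equation}
where $C$ depends only on $k,\sigma,\eps$, and $A$.
\end{proposition}

\begin{proof}
For an interval $J\subset[0,1]$ write
\[
F_J(\bx,z)=\int_Je^{i\varphi(\bx,y,z)}g(y,z)\,dy .
\]
The main step is to show that if $J_1,\dots,J_k$ are $K$-separated in $[0,1]$, then
\begin{equation}\label{klinear}
\Big\|\prod_{l=1}^kF_{J_l}\Big\|_{L^2(X\times Z)}\le C\lambda^{-\sigma/2}\|G\|_{L^q}^k ,
\end{equation}
with $C$ depending only on $k,\sigma,A$, and $K$.

We make a change of variables of the type familiar from Fourier restriction to curves
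\cite{prestini}, \cite{christ}. To $(y_1,\dots,y_k)\in J_1\times\dots\times J_k$ associate
$(a,s)\in\R^{k-1}\times\R$ by the identity
\[
\prod_{l=1}^k(Y-y_l)=P_a(Y)-s,\qquad P_a(Y)=Y^k+\sum_{n=1}^{k-1}a_nY^n .
\]
When $k=1$ there is no variable $a$. This map is injective, because the intervals are disjoint
and ordered. Its image $\Omega$ lies in a bounded set depending only on $k$. The absolute
value of its Jacobian is $V=\prod_{l<n}|y_l-y_n|$, which lies between $K^{-k^2}$ and $1$.
Write $y_l(a,s)$ for the components of the inverse map, and define on $\Omega$
\[
w(a,s,z)=V^{-1}\prod_lg(y_l(a,s),z),\qquad W(a,s)=V^{-1}\prod_lG(y_l(a,s)).
\]
Extend both functions by zero. Then $|w|\le W$ and $\|W\|_{L^q(\R^k)}\le C\|G\|_{L^q}^k$.
Moreover $\prod_lF_{J_l}=\int H_a\,da$, where
\[
H_a(\bx,z)=\int\exp\Big(i\sum_l\varphi(\bx,y_l(a,s),z)\Big)\,w(a,s,z)\,ds .
\]

Fix $a$, and let $(a,s)$ and $(a,\tilde s)$ be distinct points of $\Omega$.
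Lemma~\ref{lemma:roots}, applied to $P_a$, provides a probability measure $\nu$, independent
of $(\bx,z)$, such that
\[
\sum_l\varphi(\bx,y_l(a,s),z)-\sum_l\varphi(\bx,y_l(a,\tilde s),z)
=\frac{s-\tilde s}{(k-1)!}\int\partial_y^k\varphi(\bx,y,z)\,d\nu(y).
\]
Expand $|H_a|^2$ and integrate first with respect to $\bx$, on which $w$ does not depend. Then
bound $|w|$ by $W$, and integrate with respect to $z$. By \eqref{averaged},
\[
\|H_a\|_{L^2(X\times Z)}^2
\le C\lambda^{-\sigma}\iint\frac{W(a,s)W(a,\tilde s)}{|s-\tilde s|^\sigma}\,ds\,d\tilde s
\le C\lambda^{-\sigma}\|W(a,\cdot)\|_{L^q}^2 .
\]
The second inequality is that of Hardy, Littlewood, and Sobolev, which applies because
$0<\sigma<1$ and $2/q+\sigma=2$. Minkowski's inequality, followed by H\"older's inequality in
the bounded variable $a$, now gives
\[
\Big\|\prod_lF_{J_l}\Big\|_{L^2}\le C\lambda^{-\sigma/2}\int\|W(a,\cdot)\|_{L^q}\,da
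\le C\lambda^{-\sigma/2}\|W\|_{L^q(\R^k)} .
\]
This proves \eqref{klinear}.

Next let $J_1,\dots,J_k$ be $K$-separated in a subinterval $J=[y_0,y_0+\rho]$. The phase
$\varphi(\bx,y_0+\rho y,z)$ satisfies \eqref{averaged} with $\lambda$ replaced by
$\lambda\rho^k$, and with the same $A$. Hence \eqref{klinear} gives
\begin{equation}\label{klinearscaled}
\begin{aligned}
\Big\|\prod_l|F_{J_l}|^{1/k}\Big\|_{L^{2k}}
&\le C\rho\,(\lambda\rho^k)^{-\sigma/(2k)}\rho^{-1/q}\|G\|_{L^q(J)}\\
&=C\lambda^{-\sigma/(2k)}\|G\|_{L^q(J)} ,
\end{aligned}
\end{equation}
since the powers of $\rho$ cancel by the definition of $q$.

The conclusion \eqref{eliminated} is trivial for $\lambda\le1$. For $\lambda\ge1$, apply
Lemma~\ref{lemma:broad} with $m=k$ to $h=e^{i\varphi(\bx,\cdot,z)}g(\cdot,z)$, for each
$(\bx,z)$. Replace the maxima in the definition of $B_{k,n}(h)^{2k}$ by sums, and use
\eqref{klinearscaled}. Since $2k\ge q$,
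\[
\|B_{k,n}(h)\|_{L^{2k}(X\times Z)}^{2k}
\le C\lambda^{-\sigma}\sum_{J\in\D_n}\|G\|_{L^q(J)}^{2k}
\le C\lambda^{-\sigma}\|G\|_{L^q}^{2k},
\]
uniformly in $n$. For $J\in\D_N$, H\"older's inequality gives
$\int_J|h|\le|J|^{\sigma/2}\|G\|_{L^q}\le\lambda^{-\sigma/2}\|G\|_{L^q}$. Inserting these two
bounds in \eqref{broadnarrow} completes the proof.
\end{proof}

\section{Decay in arbitrary dimension}\label{section:general}

We eliminate the variables $y_1,\dots,y_{d-1}$ one after another. The scheme of the
induction, in which each use of Cauchy-Schwarz leads to a phase of the same kind with one
direction fewer to be treated, is that of \cite{ccw} and of Christ, Li, Tao, and Thiele
\cite[\S4]{cltt}. Proposition~\ref{prop:elimination} takes the place of the differencing
step in those papers.

\begin{lemma}\label{lemma:broadLone}
Let $d\ge1$, $m(m-1)\ge j-1$, $K\ge1$, and $0<\sigma<1$. There exists $C<\infty$ such that for
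all $u\in\U_\beta$, all $\lambda>0$, and all $I_1,\dots,I_m$ which are $K$-separated in
$[0,1]$,
\begin{equation}\label{broadLone}
\int_{[0,1]^{d-1}}\prod_{l=1}^m\Big|\int_{I_l}e^{i\lambda u(x,y)}\,dx\Big|\,dy
\le C\lambda^{-\sigma/M(\beta)} .
\end{equation}
\end{lemma}

\begin{proof}
The hypothesis on $m$ says that $m^2/(m+j-1)\ge1$, so the case $d=1$ follows from
Lemma~\ref{lemma:product}. Let $d\ge2$, and assume the lemma in dimension $d-1$. We may suppose
that $\lambda\ge1$.

Put $k=k_1$ and $\beta'=(j,k_2,\dots,k_{d-1})$, so that $M(\beta)=2kM(\beta')$. For the rest
of this proof, write the variables as $(x,y,z)$, with $y\in[0,1]$ and $z\in Z=[0,1]^{d-2}$. Set
\begin{equation}\label{tensorphase}
X=I_1\times\dots\times I_m,\qquad
\varphi(\bx,y,z)=\lambda\sum_{l=1}^mu(x_l,y,z).
\end{equation}
For any probability measure $\nu$ on $[0,1]$, the function
\[
u_\nu(x,z)=\int\partial_y^ku(x,y,z)\,d\nu(y)
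\]
belongs to $\U_{\beta'}$. The left side of \eqref{averaged} equals
\[
\int_Z\prod_l\Big|\int_{I_l}e^{i\lambda|t|u_\nu(x,z)}\,dx\Big|\,dz .
\]
Fix $\sigma'\in(\sigma,1)$. By the induction hypothesis, \eqref{averaged} holds with exponent
$\sigma'/M(\beta')$ and with a uniform constant $A$.

Choose a unimodular measurable function $g(y,z)$ so that the left side of \eqref{broadLone}
equals
\[
\int_Z\int_X\int_0^1e^{i\varphi(\bx,y,z)}g(y,z)\,dy\,d\bx\,dz .
\]
By H\"older's inequality and Proposition~\ref{prop:elimination} with $G\equiv1$, this is at
most $C\lambda^{-\sigma'/M(\beta)+\eps}$. Take $\eps=(\sigma'-\sigma)/M(\beta)$.
\end{proof}

The passage from separated intervals to all of $[0,1]$ rests on the following scaling
property. If $I=[x_0,x_0+\rho]\subset[0,1]$ and $u\in\U_\beta$, then
\begin{equation}\label{scaling}
u_I(x,y)=\rho^{-j}u(x_0+\rho x,y)
\end{equation}
also belongs to $\U_\beta$. Restricting $x$ to $I$ thus amounts to replacing $\lambda$ by
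$\lambda\rho^j$. We state the next lemma in a form which will serve again in
\S\ref{section:further}.

\begin{lemma}\label{lemma:summation}
Let $m\ge1$ be an integer, and let $r\ge1$ and $\theta>0$. Suppose that for every $K\ge1$ and
$\sigma\in(0,1)$ there exists $C<\infty$ such that
\begin{equation}\label{broadLr}
\int_{[0,1]^{d-1}}\prod_{l=1}^m\Big|\int_{I_l}e^{i\lambda u(x,y)}\,dx\Big|^r\,dy
\le C\lambda^{-\sigma/\theta}
\end{equation}
for all $u\in\U_\beta$, all $\lambda>0$, and all $I_1,\dots,I_m$ which are $K$-separated in
$[0,1]$. Then
\[
1/\delta(\beta)\le\max(j+\theta,\ rm\theta).
\]
\end{lemma}

\begin{proof}
Denote the maximum by $R$, and let $\lambda\ge1$. Apply Lemma~\ref{lemma:broad} to
$h_y=e^{i\lambda u(\cdot,y)}$, for each $y$. The first term in the parentheses in
\eqref{broadnarrow} is at most $\lambda^{-1}$.

Fix $n<N$, and put $\rho=K^{-n}$ and $b(y)=\rho^{-1}B_{m,n}(h_y)$. Then $0\le b\le1$. There are
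$\rho^{-1}$ intervals in $\D_n$, so \eqref{scaling} and \eqref{broadLr} give
\[
\int b^{rm}\,dy\le C\rho^{-1}(\lambda\rho^j)^{-\sigma/\theta}
\le C(\lambda^\sigma\rho^{j+\theta})^{-1/\theta}.
\]
Since $b\le1$ and $R/\theta\ge rm\ge1$, it follows that
\[
\int b\,dy\le\Big(\int b^{R/\theta}\,dy\Big)^{\theta/R}
\le\Big(\int b^{rm}\,dy\Big)^{\theta/R}
\le C(\lambda^\sigma\rho^{j+\theta})^{-1/R}.
\]
Because $R\ge j+\theta$, we conclude that
\[
\int B_{m,n}(h_y)\,dy\le C\rho^{1-(j+\theta)/R}\lambda^{-\sigma/R}\le C\lambda^{-\sigma/R}.
\]
Summation over $n$ gives $|\mathcal I(\lambda,u)|\le C\lambda^{\eps-\sigma/R}$. Here $\eps>0$
and $\sigma<1$ are arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lemma:broadLone}, the hypothesis of Lemma~\ref{lemma:summation} holds with $r=1$
and $\theta=M$. This gives the second inequality in \eqref{generalbound}. The first was
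proved in \S\ref{subsect:sublevel}.
\end{proof}

\section{Analysis of the operators $T_\lambda$}\label{section:operators}

In the plane, Theorem~\ref{thm:general} gives at best $1/\delta(j,k)\le j+2k$. To reach $j+k$
we exploit the presence of the $L^q$ norm, rather than the $L^\infty$ norm, on the right side
of \eqref{eliminated}.

\begin{proof}[Proof of Theorem~\ref{thm:operator}]
It suffices to treat $p>\max(p_j,1+j/k)$. Since a factor $\lambda^\eps$ is allowed, the
endpoint then follows by interpolating between a slightly larger exponent and the trivial
bound $\|T_\lambda\|_{L^1\to L^1}\le1$.

Let $m$ attain the minimum in \eqref{pj}, and set $\sigma=2m/p$. The inequality $p>p_j$ means
precisely that
\[
\sigma<1\qquad\text{and}\qquad\sigma<\frac{m^2}{m+j-1}.
\]
Let $I_1,\dots,I_m$ be $K$-separated in $[0,1]$, and let $\lambda>0$. Define $X$ and $\varphi$
by \eqref{tensorphase}, with $Z$ a single point. For any probability measure $\nu$, the
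function
\[
\Phi(x)=t\lambda\int\partial_y^ku(x,y)\,d\nu(y)
\]
satisfies $|\Phi^{(j)}|\ge\lambda|t|$. So \eqref{averaged} holds by Lemma~\ref{lemma:product}.
According to Proposition~\ref{prop:elimination}, the operator with kernel
$e^{i\varphi(\bx,y)}$ maps $L^q([0,1])$ to $L^{2k}(X)$, with norm at most
$C\lambda^{-\sigma/(2k)}(1+\lambda)^\eps$.

Its transpose maps $L^{(2k)'}(X)$ to $L^{q'}([0,1])$ with the same norm, and
$q'=2/\sigma=p/m$. Apply the transpose to the function $\prod_lf(x_l)$. The result is
$\prod_lT_\lambda(f\chi_{I_l})$. Since $(2k)'\le2\le p$, the norm of $\prod_lf(x_l)$ in
$L^{(2k)'}(X)$ is at most $\|f\|_{L^p}^m$. Taking $m$-th roots and noting that
$\sigma/(2km)=1/(kp)$, we obtain
\begin{equation}\label{broadLp}
\Big\|\prod_{l=1}^m|T_\lambda(f\chi_{I_l})|^{1/m}\Big\|_{L^p}
\le C\lambda^{-1/(kp)}(1+\lambda)^\eps\|f\|_{L^p}.
\end{equation}

Now let $\lambda\ge1$, and let $I_1,\dots,I_m$ be $K$-separated in an interval $I$ of length
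$\rho$. Apply \eqref{broadLp} to the phase \eqref{scaling}, with parameter $\lambda\rho^j$.
This gives
\begin{align*}
\Big\|\prod_l|T_\lambda(f\chi_{I_l})|^{1/m}\Big\|_{L^p}
&\le C\lambda^\eps\rho^{1-1/p}(\lambda\rho^j)^{-1/(kp)}\|f\|_{L^p(I)}\\
&\le C\lambda^{\eps-1/(kp)}\|f\|_{L^p(I)},
\end{align*}
because the total exponent of $\rho$ is $1-(1+j/k)/p\ge0$.

Let $h_y=e^{i\lambda u(\cdot,y)}f$. Summing $p$-th powers over $I\in\D_n$ and over
$\Sep_m(I)$ yields
\[
\|B_{m,n}(h_y)\|_{L^p(dy)}\le C\lambda^{\eps-1/(kp)}\|f\|_{L^p},
\]
uniformly in $n$. For $I\in\D_N$ we have $\int_I|h_y|\le\lambda^{-1/p'}\|f\|_{L^p}$, and
$1/p'\ge1/(kp)$. The theorem now follows from Lemma~\ref{lemma:broad}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
We have $|\mathcal I(\lambda,u)|\le\|T_\lambda1\|_{L^p}$. The general bound follows by taking
$p=\max(p_j,1+j/k)$ in Theorem~\ref{thm:operator}. It remains to check that $p_j\le1+j/k$ in
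the two cases stated.

If $k=1$ and $j\ge3$, the choice $m=2$ in \eqref{pj} gives $p_j\le\max(4,j+1)=j+1$.

If $j\ge4k^2+k$, take $m=2k+1$. Then $2m=4k+2\le1+j/k$. The other required inequality,
\[
2+\frac{2(j-1)}{2k+1}\le1+\frac jk ,
\]
is equivalent to $j\ge2k^2-k$, and so it holds as well.
\end{proof}

\section{Further results}\label{section:further}

For $\beta=(j,1,1)$, the $L^1$ estimate \eqref{broadLone} can be upgraded to an $L^2$ estimate
with no loss in the rate of decay. This is what is needed to reach the optimal exponent.

\begin{lemma}\label{lemma:Ltwo}
Let $\beta=(j,1,1)$ and $m(m-1)\ge j-1$. Then the hypothesis of Lemma~\ref{lemma:summation}
holds with $r=2$ and $\theta=2$.
\end{lemma}

\begin{proof}
We may assume $\lambda\ge1$. Define $X$ and $\varphi$ by \eqref{tensorphase}, now with
$y,z\in[0,1]$, and put
\[
E(y,z)=\int_Xe^{i\varphi(\bx,y,z)}\,d\bx .
\]
We must show that $\|E\|_{L^2}^2\le C\lambda^{-\sigma/2}$ for each $\sigma\in(0,1)$. Fix
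$\sigma'\in(\sigma,1)$.

Let $g(y,z)=\overline{E(y,z)}/\|E(\cdot,z)\|_{L^2}$, with $g=0$ where the denominator vanishes.
Then $\|g(\cdot,z)\|_{L^2}\le1$ for every $z$, and
\[
\|E(\cdot,z)\|_{L^2}=\int_X\int_0^1e^{i\varphi(\bx,y,z)}g(y,z)\,dy\,d\bx .
\]
Square this identity, apply Cauchy-Schwarz in $\bx$, and integrate with respect to $z$. With
$g_{y,\tilde y}(z)=g(y,z)\overline{g(\tilde y,z)}$, the result is
\begin{equation}\label{squared}
\|E\|_{L^2}^2\le\iint\int_X\Big|\int_0^1
e^{i(\varphi(\bx,y,z)-\varphi(\bx,\tilde y,z))}g_{y,\tilde y}(z)\,dz\Big|
\,d\bx\,dy\,d\tilde y .
\end{equation}

For fixed $y\ne\tilde y$, the phase in \eqref{squared} is $\lambda(y-\tilde y)\sum_lv(x_l,z)$,
where
\[
v(x,z)=\frac{u(x,y,z)-u(x,\tilde y,z)}{y-\tilde y}
\]
belongs to $\U_{(j,1)}$. As in the proof of Theorem~\ref{thm:operator},
Lemma~\ref{lemma:product} allows us to apply Proposition~\ref{prop:elimination} to the integral
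in $z$. We do so with $k=1$, with exponent $\sigma'$, and with $\lambda|y-\tilde y|$ in place
of $\lambda$. Since $q\le2$, the integral over $X$ in \eqref{squared} is at most
\[
C\lambda^\eps(\lambda|y-\tilde y|)^{-\sigma'/2}\|g_{y,\tilde y}\|_{L^2}.
\]
Now $\iint|y-\tilde y|^{-\sigma'}\,dy\,d\tilde y$ is finite, and
\[
\iint\|g_{y,\tilde y}\|_{L^2}^2\,dy\,d\tilde y=\int_0^1\|g(\cdot,z)\|_{L^2}^4\,dz\le1 .
\]
A further application of Cauchy-Schwarz gives $\|E\|_{L^2}^2\le C\lambda^{\eps-\sigma'/2}$. Take
$\eps=(\sigma'-\sigma)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $m=\lfloor(j+2)/4\rfloor$. Since $j\ge18$ we have $m\ge5$, and therefore
$j-1\le4m\le m(m-1)$. Lemmas~\ref{lemma:Ltwo} and \ref{lemma:summation} give
\[
1/\delta(j,1,1)\le\max(j+2,\ 4m)=j+2 .
\]
The reverse inequality was proved in \S\ref{subsect:sublevel}.
\end{proof}

For equal orders in the plane, our results give
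\[
2k\le1/\delta(k,k)<2k^{3/2}+2k\qquad(k\ge2).
\]
The extra factor $\sqrt k$ comes from the number of separated intervals needed before the
exponent in Lemma~\ref{lemma:product} reaches $1$. We do not know whether $1/\delta(k,k)$ grows
linearly in $k$.

\begin{thebibliography}{99}

\bibitem{deboor}
C.~de Boor, {\em Divided differences}, Surv. Approx. Theory 1 (2005), 46--69.

\bibitem{borweiningalls}
P.~Borwein and C.~Ingalls, {\em The Prouhet-Tarry-Escott problem revisited},
Enseign. Math. (2) 40 (1994), 3--27.

\bibitem{bourgainguth}
J.~Bourgain and L.~Guth, {\em Bounds on oscillatory integral operators based on multilinear
estimates}, Geom. Funct. Anal. 21 (2011), no.~6, 1239--1295.

\bibitem{ccw}
A.~Carbery, M.~Christ, and J.~Wright, {\em Multidimensional van der Corput and sublevel set
estimates}, J. Amer. Math. Soc. 12 (1999), no.~4, 981--1015.

\bibitem{cw}
A.~Carbery and J.~Wright, {\em What is van der Corput's lemma in higher dimensions?},
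Publ. Mat., Vol. Extra (2002), 13--26.

\bibitem{csz}
Y.~Chen, O.~Silier, and R.~Zhang, {\em Cartesian grids and planar sublevel sets for mixed
derivatives}, preprint, arXiv:2612.39624.

\bibitem{christ}
M.~Christ, {\em On the restriction of the Fourier transform to curves: endpoint results and
the degenerate case}, Trans. Amer. Math. Soc. 287 (1985), 223--238.

\bibitem{cltt}
M.~Christ, X.~Li, T.~Tao, and C.~Thiele, {\em On multilinear oscillatory integrals, nonsingular
and singular}, Duke Math. J. 130 (2005), no.~2, 321--351.

\bibitem{green}
J.~Green, {\em Algebraic stability of oscillatory integral estimates: a calculus for uniform
estimates}, arXiv:2104.12238.

\bibitem{phongstein}
D.~H.~Phong and E.~M.~Stein, {\em The Newton polyhedron and oscillatory integral operators},
Acta Math. 179 (1997), 105--152.

\bibitem{pss}
D.~H.~Phong, E.~M.~Stein, and J.~Sturm, {\em Multilinear level set operators, oscillatory
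integral operators, and Newton polyhedra}, Math. Ann. 319 (2001), no.~3, 573--596.

\bibitem{prestini}
E.~Prestini, {\em A restriction theorem for space curves}, Proc. Amer. Math. Soc. 70 (1978),
8--10.

\bibitem{stein}
E.~M.~Stein, {\em Harmonic analysis: real-variable methods, orthogonality, and oscillatory
integrals}, Princeton University Press, Princeton, NJ, 1993.

\bibitem{vinogradov}
I.~M.~Vinogradov, {\em The method of trigonometrical sums in the theory of numbers},
Interscience, London, 1954.

\bibitem{xiao}
L.~Xiao, {\em Endpoint estimates for one-dimensional oscillatory integral operators},
Adv. Math. 316 (2017), 255--291.

\bibitem{xu}
S.~Xu, {\em A sharp decay estimate for degenerate oscillatory integral operators using
broad-narrow method}, J. Geom. Anal. 33 (2023).

\end{thebibliography}
\end{document}
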